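\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\shift}{\operatorname{shift}}
\newcommand{\runin}[1]{\vspace{0.04in}\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dispersion and $k$-Center Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-dispersion problem asks for $k$ vertices of an edge-weighted graph that are as far apart as possible, and the $k$-center problem asks for $k$ vertices that are close to all the others. On trees, both can be solved in linear time. We solve both problems, for arbitrary $k$, in $\Ot(n^{t-1})$ time on $n$-vertex graphs of any fixed treewidth $t\geq 2$. In particular, we obtain the first near-linear time algorithms for outerplanar and series-parallel graphs.

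We also show that the exponent $t-1$ is optimal for all $t\geq 4$ if and only if the Primal Treewidth Strong Exponential Time Hypothesis holds. For $t=3$ the same hypothesis rules out $O(n^{1.26})$ time. Under this hypothesis, near-linear time is therefore possible exactly up to treewidth two.
\end{abstract}

\section{Introduction}

In a \emph{facility location} problem we choose sites in a network so as to optimize a function of their distances. Exact near-linear time algorithms are known for many such problems on trees, and for very few other networks. This paper asks how far beyond trees such algorithms extend, and what the running time becomes after that. We consider the two basic bottleneck problems. In both, the input is a number $k$ and a connected undirected graph $G$ with $n$ vertices and positive edge lengths, and $d(\cdot,\cdot)$ denotes distance in $G$.

\begin{itemize}
\item {\em The Dispersion Problem.} Find a set $P$ of $k$ vertices that maximizes the smallest distance between two vertices of $P$.
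\item {\em The Weighted $k$-Center Problem.} Given also a positive weight $w(v)$ for every vertex, find a set $P$ of at most $k$ vertices that minimizes $\max_v w(v)\, d(v,P)$.
\end{itemize}

\noindent A \emph{feasibility test} for either problem receives a number $\lambda$ and decides whether some set achieves the value $\lambda$ or better.

On trees, Frederickson~\cite{Frederickson} solved the unweighted $k$-center problem in $O(n)$ time, Gawrychowski, Krasnopolsky, Mozes and Weimann~\cite{GKMW} did the same for dispersion, and Wang and Zhang~\cite{WangZhang} solved the weighted $k$-center problem in $O(n\log n)$ time. Near-linear bounds for several versions of $k$-center are also known on cactus graphs~\cite{FJ,BBST,BDD}. All these graphs can be taken apart at single vertices, so a partial solution affects the rest of the graph through one distance.

The natural measure of how far a graph is from a tree is its treewidth $t$. Outerplanar and series-parallel graphs have $t\leq 2$. Granot and Skorin-Kapov~\cite{GSK} showed in 1994 that $k$-center is polynomial for fixed $t$, and Bhattacharya and Shi~\cite{BS} gave an algorithm for small $k$ that takes roughly $n^k$ time. The more recent dynamic programs for the two problems~\cite{BL,KLPcenter,KLPscatter} label every vertex of a bag with a distance. They are efficient when $\lambda$ is a small integer. In general a label has $n$ possible values, so their tables have $n^{t+2}$ entries in total, which is $n^4$ for $t=2$. We know of no earlier subquadratic algorithm for arbitrary $k$, even on outerplanar graphs. We prove the following, where $\Ot$ hides a factor of $\log^{O(t)}n$ and arithmetic on lengths and weights takes constant time.

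\begin{theorem}\label{thm:upper}
For every fixed $t\geq 2$, the dispersion problem and the weighted $k$-center problem can be solved deterministically in $\Ot(n^{t-1})$ time on graphs of treewidth at most $t$.
\end{theorem}

Earlier lower bounds concern growing treewidth. They determine the base of the exponential dependence on $t$ for fixed $\lambda$~\cite{BL,KLPscatter,Lampis,HM}, or show that the exponent of $n$ must grow with $t$~\cite{KLPcenter,KLPscatter,FM}. They give no bound for any particular $t$. We determine the exponent for each $t\neq 3$ under the \emph{Primal Treewidth Strong Exponential Time Hypothesis} (tw-SETH) of Iwata and Yoshida~\cite{IY}. It states that for no $\eps>0$ can we decide the satisfiability of a CNF formula, given with a tree decomposition of its primal graph of width $p$, in time $(2-\eps)^p$ times a polynomial in the input size.\footnote{The primal graph joins two variables if they share a clause. The hypothesis follows from the assumption that CNF satisfiability with clauses of unbounded width needs essentially exhaustive search. The recently reported refutations of ETH and SETH concern bounded clause width, and leave both statements open. See~\cite{GMOPRZ}.}

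\begin{theorem}\label{thm:lower}
Assume tw-SETH and let $\eps>0$. On graphs of treewidth at most $t$, neither problem can be solved in $O(n^{t-1-\eps})$ time for any $t\geq4$, or in $O(n^{\log_3 4-\eps})$ time for $t=3$. This holds already for the feasibility tests, with unit vertex weights and integer lengths bounded by $O(n)$. Conversely, if tw-SETH is false then both problems can be solved in $O(n^{t-2})$ time for all large enough $t$.
\end{theorem}

\noindent For $t=3$ we leave a gap between the exponents $\log_34>1.26$ and $2$.

\runin{Our technique for the algorithm.}
A partial solution behind a separator of size $t$ is described by a \emph{record}, consisting of its cardinality and $t$ distances. Only $t+1$ cardinalities are ever useful, so $O(n^{t-1})$ records suffice for one separator. Writing them down for every separator would take $n^t$ time. The goal is to process the entire graph in about the time needed to write down one table.

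For weighted dispersion on trees, Gawrychowski et al.~\cite{GKMW} store a monotone polyline for each subtree, and modify the polyline of the larger child in time that depends mainly on the smaller child. We develop a version of this idea in $t$ dimensions. Suppose that the smaller children of a node have total size $x$. If all $t$ coordinates of a record of the largest child remain visible in the parent, then the record is merely translated, and such records can be moved in bulk. If a coordinate is lost, we can slide the record along a two-dimensional staircase until it reaches one of $O(xn^{t-2})$ special records. These are combined with the other children by guessing $t-1$ of the $t+1$ distances in the bag and deducing the other two. The guesses can be arranged so that one of them has only $O(x)$ possible values.

\runin{Our technique for the lower bound.}
Both problems can simulate wires that carry numbers, where the reader of a wire can only verify that the number is large enough. The usual way to transmit an exact value is to use two wires, which loses a factor of two in the exponent. We instead keep $t$ wires whose sum is forced to be zero, so that $t-1$ of them carry exact values. The difficulty is that a bag then has room for just one more wire. We show that this is enough to change any stored bit, provided that we can add two wires. Addition has near-linear size in treewidth four. In treewidth three we use a small monotone formula for it, which gives the exponent $\log_34$.

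\section{A Dynamic Program for the Feasibility Tests}\label{sec:dp}

Fix $\lambda$. For dispersion, a set is \emph{scattered} if its pairwise distances are at least $\lambda$, and we look for a largest scattered set. For $k$-center, let $\rho_v=\lambda/w(v)$. A set $P$ \emph{serves} $v$ if $d(v,P)\leq\rho_v$, and we look for a smallest set that serves every vertex. The \emph{score} of $P$ is $|P|$ in the first problem and $-|P|$ in the second. Let $P^*$ be an optimal set. In this section we put the distance-labeling dynamic programs of~\cite{BL,KLPcenter,KLPscatter} into a common form, and prove the four properties on which the fast algorithm relies.

\subsection{Graph decomposition}

Attach $t$ dummy vertices to some vertex $v_0$ by unit edges. Dummies cannot be selected and need not be served. In linear time~\cite{Bodlaender} we can complete the resulting graph to a $t$-tree. This is a graph that is built from a $t$-clique, here the dummies, by repeatedly adding a vertex adjacent to an existing $t$-clique. The construction gives a rooted tree with $O(n)$ \emph{nodes}. Every node $u$ has an \emph{interior} $V_u$ and a disjoint \emph{boundary} $S_u$ of exactly $t$ vertices, and every path leaving $V_u$ meets $S_u$. The interior of the root is the original vertex set. There are three kinds of nodes.

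\begin{itemize}
\item A \emph{leaf} has an empty interior.
\item A \emph{join node} has two children with boundary $S_u$, whose interiors partition $V_u$. Its \emph{bag} is $B_u=S_u$.
\item A \emph{vertex node} has a vertex $m\in V_u$ and the bag $B_u=S_u\cup\{m\}$. For every $c\in S_u$ it has a child with boundary $B_u\setminus\{c\}$. The interiors of the children partition $V_u\setminus\{m\}$.
\end{itemize}

\noindent A vertex node represents the addition of $m$ to the clique $S_u$, and join nodes collect the vertices added to the same clique. For fixed treewidth, a distance query takes $O(\log n)$ time after linear preprocessing~\cite{CZ}, so we may assume that distances within bags are known. Using them as the edge lengths of the $t$-tree, Dijkstra's algorithm on $V_u\cup S_u$ finds all distances between $S_u$ and $V_u$ in $\Ot(|V_u|+1)$ time.

\subsection{Records}

Let $M$ be $\lambda$ plus the total edge length. A \emph{record} at $u$ consists of a type, a score, and a vector $a\in(-\infty,M]^{S_u}$. It is \emph{valid} if some $P\subseteq V_u$ with that score satisfies the following.

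\begin{itemize}
\item \emph{Dispersion.} There is a single type. The set $P$ is scattered, and $a_s\leq d(s,P)$ for all $s\in S_u$.
\item \emph{$k$-Center.} The type is a set $I\subseteq S_u$. We have $a_s\leq-d(s,P)$ for $s\in I$ and $a_s\geq0$ for $s\notin I$. Every $v\in V_u$ that is not served by $P$ has $a_s\leq\rho_v-d(s,v)$ for some $s\in S_u\setminus I$.
\end{itemize}

\noindent Thus a $k$-center record offers a center within distance $-a_s$ of every $s\in I$, and requests one within distance $a_s$ of every other $s$. A record \emph{dominates} another record of the same type if its score and all its coordinates are at least as large. To \emph{round} a record, we raise every $a_s$ to the smallest element of
\[
\{d(s,v),\ -d(s,v),\ \rho_v-d(s,v)\ :\ v\in V_u\}\cup\{M\}
\]
that is at least $a_s$ (for dispersion, omit the terms with $\rho_v$). Rounding preserves validity.

Every node has a \emph{target} record, whose score is that of $P^*\cap V_u$. For dispersion its vector is $a_s=\min(M,d(s,P^*\cap V_u))$. For $k$-center, let $\nu(v)$ be the vertex of $P^*$ nearest to $v$, with ties broken by a fixed order. Then every vertex $s$ on a shortest path from $v$ to $\nu(v)$ has $\nu(s)=\nu(v)$. The target has type $I=\{s\in S_u:\nu(s)\in V_u\}$, with $a_s=-d(s,P^*)$ for $s\in I$ and $a_s=d(s,P^*)$ otherwise.

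It suffices to compute, for every node, a set of valid records one of which dominates the target. At a leaf we take the single record with score $0$ and all coordinates $M$ (and type $\emptyset$). At the root, the largest score of a record (whose type is the entire boundary) is the score of $P^*$.

\subsection{Combining records}

At an internal node $u$ we have a variable $z_v$ for every $v\in B_u$, and $O(1)$ \emph{patterns}. A pattern specifies the types of $u$ and of its children, and whether $m$ is selected. It also specifies inequalities of two kinds.
\begin{enumerate}
\item Constant bounds on single variables, which always include $z_v\leq M$.
\item For every child $j$, inequalities $\pm z_v+\gamma\leq a^j_s$. Here $a^j$ stands for the vector of a record of $j$, and $\gamma$ is a constant. All occurrences of $z_v$ in the inequalities of $j$ have the same sign.
\end{enumerate}
A \emph{combination} is a pattern together with one record of the specified type for every child, such that the inequalities are satisfiable. Their solutions form a box. Every point $z$ of this box defines a record at $u$, with vector $z|_{S_u}$, whose score is the sum of the children's scores and, if $m$ is selected, the score of $\{m\}$. The record defined by the top corner of the box is the \emph{output} of the combination.

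We now list the patterns. The \emph{parts} of $u$ are its children and, if it is selected, the vertex $m$.

\runin{Patterns for dispersion.}
Every $v\in B_u$ is either free, with $z_v\geq\lambda/2$, or assigned to a part, with $z_v\leq\lambda/2$. For a part $j$, let $\theta_{j,v}=\lambda-z_v$ if $v$ is assigned to another part, and $\theta_{j,v}=z_v$ otherwise. For a child $j$ we require $\theta_{j,v}\leq a^j_v$ if $v\in S_j$. If $v\notin S_j$ we require $\theta_{j,v}-d(v,s)\leq a^j_s$ for all $s\in S_j$. If $m$ is selected, we require $\theta_{m,v}\leq d(v,m)$ for all $v\in B_u$.

\runin{Patterns for \boldmath$k$-center.}
Every $v\in B_u$ is either external or assigned to a part. The type of $u$ is the set of assigned vertices of $S_u$. The type of a child $j$ is the set of vertices of $S_j$ assigned to $j$. Let $\alpha_v=-z_v$ if $v$ is assigned. For an external $v\in S_u$, let $\alpha_v=z_v$ and require $z_v\geq0$. If $m$ is external, the pattern names an external \emph{gateway} $s\in S_u$, and $\alpha_m=z_s+d(s,m)$. We require:
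\begin{itemize}
\item $z_v+d(v,s)\leq a^j_s$ if $v$ is assigned to a child $j$. Here $s=v$ if $v\in S_j$, and otherwise $s$ is a vertex of $S_j$ that is assigned to $j$ and named by the pattern;
\item $z_v\leq-d(v,m)$ if $v$ is assigned to the part $m$;
\item $\alpha_s\leq a^j_s$ for every child $j$ and every $s\in S_j$ that is not assigned to $j$;
\item $\alpha_m\leq\rho_m$ at a vertex node.
\end{itemize}

Finally, we define the \emph{shift} of a child's vector $a$. At a join node $\shift(a)=a$. At a vertex node, for the child with boundary $B_u\setminus\{c\}$, we rename the coordinate $m$ to $c$, and add to it $d(m,c)$ for dispersion or $-d(m,c)$ for $k$-center. A type is shifted by the same renaming.

\begin{lemma}\label{lem:dp}
Both problems have the following properties.
\begin{enumerate}[(a)]
\item In a combination of valid records, every point of the box defines a valid record.
\item Records that dominate the children's targets have a combination whose output dominates the target of $u$.
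\item The score of a valid record exceeds the score of the target by at most $t$.
\item Suppose that $t$ inequalities of a child $j$, all with positive sign, match the coordinates of $a^j$ bijectively with the variables $z_s$, $s\in S_u$. Then these inequalities are $z|_{S_u}\leq\shift(a^j)$, and the type of $u$ is the shifted type of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ be the union of the sets witnessing the children's records, together with $m$ if it is selected. For dispersion, the vertices of $P$ in part $j$ are at distance at least $\theta_{j,v}\geq z_v$ from every $v\in B_u$. A path between two parts $j\neq j'$ contains some $v\in B_u$, and $\theta_{j,v}+\theta_{j',v}\geq\lambda$. Hence $P$ is scattered.

For $k$-center, every assigned $v$ has $d(v,P)\leq -z_v=\alpha_v$. Consider $y\in V_u$ that is not served by its own child's set. The last two requirements give some $s\in B_u$ with $\alpha_s+d(s,y)\leq\rho_y$. If $s$ is assigned then $P$ serves $y$. Otherwise, $z_{s'}\leq\rho_y-d(s',y)$ for an external $s'\in S_u$, namely $s$ itself or, if $s=m$, the gateway.

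(b) Replacing records by dominating ones only enlarges the box, so it is enough to combine the targets. Select $m$ if $m\in P^*$. For dispersion take $z_v=\min(M,d(v,P^*\cap V_u))$. If $z_v<\lambda/2$, assign $v$ to the part containing its nearest vertex of $P^*\cap V_u$. All other vertices of $P^*$ are then at distance at least $\lambda-z_v$ from $v$. So $\theta_{j,v}$ is always at most $M$ and at most the distance from $v$ to the vertices of $P^*$ in part $j$, and the requirements follow from the triangle inequality.

For $k$-center, assign $v$ to the part containing $\nu(v)$, or make it external if $\nu(v)\notin V_u$. Whenever the pattern has to name a boundary vertex for $v$, take one on a shortest path from $v$ to $\nu(v)$. All requirements then hold with $\alpha_v=d(v,P^*)$.

(c) Let $P$ witness the record, and let $Q=P^*\setminus V_u$. For $k$-center, $P\cup Q\cup S_u$ serves every vertex (with dummies replaced by $v_0$), so $|P|+|Q|+t\geq|P^*|$. For dispersion, mark for every $s\in S_u$ a nearest vertex of $P\cup Q$. We claim that the unmarked vertices are scattered, which gives $|P|+|Q|-t\leq|P^*|$. Otherwise there are unmarked $p\in P$ and $q\in Q$ with $d(p,s)+d(s,q)<\lambda$ for some $s\in S_u$. The vertex marked for $s$ is then closer than $\lambda$ to both $p$ and $q$, so it can belong to neither $P$ nor $Q$.

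(d) At a join node the only positive inequalities are $z_s\leq a^j_s$. At a vertex node, let $S_j=B_u\setminus\{c\}$. Suppose that $z_c$ is matched with $a^j_s$ for some $s\neq m$. For $k$-center this means that $s$ is assigned to $j$, so $s$ is not the gateway. In both problems, then, $z_s$ occurs with no coordinate other than $a^j_s$ and cannot be matched. Hence $z_c$ is matched with $a^j_m$, and the only inequality left for any other $z_s$ is $z_s\leq a^j_s$. For $k$-center, a positive inequality relates either two vertices assigned to $j$ or two external vertices, so the types agree.
\end{proof}

\section{An \texorpdfstring{\boldmath$\Ot(n^{t-1})$}{O(n\^{}(t-1))} Time Algorithm}\label{sec:alg}

Let $n_u$ be the number of nodes in the subtree of $u$. A child with the largest subtree is \emph{heavy}, and the other children are \emph{light}. Let $x_u$ be one plus the sum of $n_j$ over the light children $j$ of $u$. Every node has $O(\log n)$ light ancestors, so $\sum_u x_u=O(n\log n)$. We will spend $\Ot(x_un^{t-2})$ amortized time at $u$. When $u$ is fixed we write $x=x_u$.

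For two coordinates $s,s'$, an \emph{$\{s,s'\}$-row} of a set of records is a maximal subset that agrees on the type, the score, and the other $t-2$ coordinates. A row is a \emph{staircase} if it can be ordered so that $a_s$ strictly increases and $a_{s'}$ strictly decreases. For every node $u$ we compute a \emph{table}, which is a set of valid records with the following properties.
\begin{enumerate}
\item Some record dominates the target of $u$.
\item Any two scores differ by at most $t$, and every row is a staircase.
\item If $t\geq3$ or $u$ is light, all records are rounded.
\end{enumerate}
A table has $O(n^{t-2})$ rows. The table of a light child has $O(x)$ distinct coordinate values, and hence $O(x^{t-1})$ records.

\subsection{Combining a few heavy records}

We begin with the case where only a small subset $E$ of the heavy child's table is used. As in other distance computations on graphs of bounded treewidth~\cite{CK}, the basic tool is orthogonal range searching.

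Fix a pattern and a score for every child, and discard the records of other types and scores. A \emph{query} consists of a child $j$, a subset of its inequalities, and values for the variables in them. Some variables, which have the same sign in $j$, are given as $p+\gamma_v$ for an unknown $p$, and the others are given as numbers. The query asks for which $p$ some record of $j$ satisfies these inequalities. The inequalities without $p$ restrict the record to an orthant, and those with $p$ give each record a single bound on $p$. We only use $O(1)$ choices of the offsets $\gamma_v$ at a node, so these bounds can be precomputed. A query is therefore an orthogonal range maximum query, which takes $\Ot(1)$ time after near-linear preprocessing~\cite{Bentley}.

\begin{lemma}\label{lem:small}
In $\Ot(|E|+xn^{t-2})$ time we can list $O(|E|+xn^{t-2})$ valid records at $u$, such that the output of every combination whose heavy record is in $E$ is dominated by one of them.
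\end{lemma}

\begin{proof}
We try all $O(1)$ choices of the pattern and the scores. Call $z$ \emph{feasible} if it satisfies the constant bounds, and every child has a record (from $E$, for the heavy child) that satisfies its inequalities at $z$. We will generate candidates that include all coordinatewise maximal feasible points, test them with queries, and keep the feasible ones. By Lemma~\ref{lem:dp}(a), this proves the lemma.

Let $z$ be a maximal feasible point, and fix a combination whose box contains it. For every variable $z_v$, either a constant upper bound is tight, or some child $j$ \emph{blocks} $z_v$. The latter means that after any increase of $z_v$ alone, no record of $j$ satisfies the inequalities of $j$. In that case $z_v$ has positive sign in $j$, and some inequality $z_v+\gamma\leq a^j_s$ is tight in the combination. We choose the constant bound, or such a pair $(j,s)$, as the \emph{anchor} of $z_v$.

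Variables with the same anchor form a \emph{group}. A group is heavy if its anchor is a coordinate of the heavy child, and light otherwise. We try all $O(1)$ choices of the anchors and their inequalities. The variables of a group are then determined by one number, its \emph{parameter} $a^j_s$ (or are simply known, if the anchor is a constant). A parameter can be \emph{guessed}. There are $O(x)$ possibilities for a light group and, if $t\geq3$, there are $O(n)$ for a heavy group. Thus guessing at most $t-1$ groups, of which at most $t-2$ are heavy, costs $O(xn^{t-2})$.

A parameter can also be \emph{deduced} from the variables outside its group. All variables of the group have positive sign in $j$ and are blocked by $j$, so the parameter is the largest value that $j$ permits. This takes one query. Let $h\leq t$ be the number of heavy groups. There are three cases.

\begin{enumerate}
\item {\bf\boldmath$h=t$.} The heavy parameters are the coordinates of one record of $E$, and we try all of these records. At most one variable is left, and we deduce it.
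\item {\bf\boldmath$h<t$, and there are at most $t$ groups.} We set aside one group, a heavy one if possible. We guess the others and deduce this one.
\item {\bf\boldmath$h<t$, and there are $t+1$ groups.} Every group is a single variable. Choose $z_v$, heavy if possible. We claim that $z_v$ can be found without knowing some other variable $z_{v'}$. We can then guess the remaining $t-1$ variables, find $z_v$, and deduce $z_{v'}$.

The claim is clear if the anchor of $z_v$ is a constant, so let $j$ be the child in its anchor. For each of the $t$ coordinates of $a^j$, keep one inequality whose left-hand side at $z$ is largest, preferring $z_v$ in case of a tie. The kept inequalities imply all inequalities of $j$, both at $z$ and after a small enough increase of $z_v$. So they still block $z_v$. In particular they contain $z_v$, and its value is the largest one that they permit. They involve at most $t$ of the $t+1$ variables, which proves the claim. \qedhere
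\end{enumerate}
\end{proof}

\subsection{Cutting the rows into runs}

We now choose $E$. Every inequality of a pattern bounds one variable from above or from below. Consider all comparisons between a bound that comes from the heavy record $a$ and another bound on the same variable in the same pattern. The other bound may be a constant, may come from any record of a light table, or may come from $a$ as well. We call these comparisons \emph{tests}, and each has the outcome $<$, $=$ or $>$. There are $O(x)$ different tests. Two bounds on one variable that both come from $a$ have the same sign, so every nontrivial test compares some $a_s$, or some difference $a_s-a_{s'}$, with a number.

Two heavy records are \emph{similar} if they have the same type, the same score, and the same outcome in every test. If we replace the heavy record of a combination by a similar one, the box stays nonempty and the same upper bounds are tight at its top corner.

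Every tested quantity is monotone along a staircase. Hence $O(x)$ binary searches cut a row into $O(x)$ maximal intervals of similar records, which we call \emph{runs}. Let $E$ consist of the first and last record of every run, in every row, for every pair of coordinates. Then $|E|=O(xn^{t-2})$.

A combination with heavy vector $a$ is \emph{straight} if its pattern contains the inequalities $z|_{S_u}\leq\shift(a)$, all of them are tight at the top corner, and the type of $u$ is the shifted heavy type.

\begin{lemma}\label{lem:runs}
Either a combination is straight, or its output is dominated by the output of a combination whose heavy record is in $E$.
\end{lemma}

\begin{proof}
Assume that the heavy record $r$ is not in $E$. Say that a coordinate $s$ \emph{determines} $z_v$ if an upper bound on $z_v$ that comes from $a_s$ is tight at the top corner. Suppose that two coordinates $s\neq s'$ determine the same variable. Then a test on $a_s-a_{s'}$ has the outcome $=$. This difference is strictly monotone along the $\{s,s'\}$-row of $r$, so $r$ forms a run by itself and belongs to $E$. Hence no variable is determined twice.

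Suppose that some coordinate $s$ determines no $z_v$ with $v\in S_u$. Take any $s'\neq s$ and the run of $r$ in its $\{s,s'\}$-row, and replace $r$ by the end of this run with the largest $a_{s'}$. For $v\in S_u$, the top corner is given by the same bounds as before. These do not involve $a_s$, which is the only coordinate that decreased. So the new output dominates the old one.

Otherwise, the $t$ coordinates determine $t$ distinct variables $z_v$ with $v\in S_u$, and the combination is straight by Lemma~\ref{lem:dp}(d).
\end{proof}

The \emph{gain} of a heavy record is the largest amount that a straight combination adds to its score. It is undefined if there is no such combination. Similar records have the same gain. We can compute a gain in $\Ot(1)$ time, as follows. Try every pattern with the required inequalities and types, and every choice of light scores, and set $z|_{S_u}=\shift(a)$. At most one variable, $z_m$, is left. One query to each light child gives the values of $z_m$ that it permits, and we intersect these with the remaining bounds.

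\subsection{The feasibility test}

We process the nodes bottom-up. The table of $u$ is obtained by modifying the table of its heavy child in place.
\begin{enumerate}
\item Cut the rows into runs, collect $E$, and apply Lemma~\ref{lem:small}.
\item\label{step:move} Compute the gain of every run, and delete the records whose gain is undefined. Shift all other records and add their gains to their scores. Merge the runs that now belong to the same row.
\item\label{step:insert} Insert the records listed by Lemma~\ref{lem:small}.
\item\label{step:low} Delete the records whose score is more than $t$ below the largest score.
\item\label{step:round} If $t\geq3$ or $u$ is light, round all records.
\end{enumerate}
After each step we restore the staircases by repeatedly deleting a record that is dominated by a neighbor in one of its rows.

\begin{lemma}\label{lem:test}
This procedure computes a table for every node, and an optimal set for the given $\lambda$, in $\Ot(n^{t-1})$ total time.
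\end{lemma}

\begin{proof}
All records are valid by Lemma~\ref{lem:dp}(a). By Lemma~\ref{lem:dp}(b), some combination dominates the target. If it is straight, a record that dominates its output is produced in Step~\ref{step:move}. If not, one is inserted in Step~\ref{step:insert}, by Lemmas~\ref{lem:small} and~\ref{lem:runs}. A record that dominates the target survives Step~\ref{step:low} by Lemma~\ref{lem:dp}(c). Rounding and deleting dominated records are harmless. We turn to the implementation.

\runin{Representation.}
A table has $t$ \emph{slots}, one per coordinate. A slot keeps a search tree of \emph{handles}, one per distinct value, and the values are stored relative to an offset of the slot. A record points to $t$ handles. Shifting the whole table thus renames one slot and changes its offset. Every row is a balanced search tree with split and join, sorted by one of its two free coordinates, and its root stores the type and the score. A record lies in $\binom t2$ rows, and is always deleted from all of them. In Step~\ref{step:move} we split each row into its runs and update the scores at their roots. The gain depends only on the record, so its rows agree on its new score.

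\runin{Rounding.}
The values to which we round are computed in $\Ot(n_u)$ time. The total is $\Ot(n^2)$ for $t\geq3$, and $\Ot(n)$ for $t=2$, where only light nodes are rounded. We round handles rather than records. This preserves their order, except that several handles may receive the same value. Let the weight of a handle be the number of records ever inserted in Step~\ref{step:insert} (or at a leaf) with this handle or with one that it has absorbed. Among handles that receive the same value, the heaviest absorbs the others. The records of the absorbed handles are deleted before the values change, and are reinserted afterwards. Each reinsertion of a record at least doubles the weight of one of its handles, so a record is reinserted $O(\log n)$ times. The number of handles examined in a rounding is $O(n_u)$ plus the number created since the previous rounding.

\runin{Merging.}
Two runs that had different scores may interleave, so we use the segment merge of Farach and Thorup~\cite{FT}; see also~\cite{IO}. The handles of a slot never change their relative order. Breaking ties by insertion time, we can therefore give all records ever inserted or reinserted fixed ranks in a universe of size $N=n^{O(1)}$, for the purpose of the analysis. Let the potential be the sum, over all consecutive pairs in all lists, of the binary logarithm of their rank difference. An insertion, deletion or split increases it by $O(\log n)$.

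Suppose that a merged list consists of $b$ blocks taken alternately from the two lists, with rank gaps $g_1,\ldots,g_{b-1}$ between them. The merge takes $O(b)$ splits and joins. For $1<i<b$, it destroys a gap of size at least $g_{i-1}+g_i\geq2\sqrt{g_{i-1}g_i}$ around the $i$-th block. So the potential drops by at least $b-2-\log N$, and a merge takes $O(\log^2n)$ amortized time. To restore the staircases it is enough to compare the pairs that have become adjacent.

\runin{Total time.}
At $u$ we perform $O(x_un^{t-2})$ searches, splits, merges, gain computations and insertions. Deletions and reinsertions are charged to insertions. Summing over $u$ gives $\Ot(n^{t-1})$.

To recover the set, keep the light tables, and store with every record inserted in Step~\ref{step:insert} the combination that it came from. Starting from an optimal record at the root, replay its shifts and roundings from its insertion onwards, and find the straight combinations by recomputing the gains. Then recurse on the light records used and on the records of its stored combination. Every node is visited once, so the time bound is unchanged.
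\end{proof}

\subsection{The algorithm for the optimization problems}

The optimal $\lambda$ has the form $w(u)d(u,v)$, where $w\equiv1$ for dispersion. We search among these values as was done on trees by Megiddo et al.~\cite{MTZC}. A graph of treewidth at most $t$ has a separator of at most $t+1$ vertices, computable in linear time, that leaves components of at most half the size. Apply this recursively. For every piece $X$ of the recursion and every vertex $s$ of its separator, compute and sort the distances $d_X(s,\cdot)$ within $G[X]$. For every $u\in X$, this gives constant time access to the sorted list of the numbers $w(u)(d_X(u,s)+d_X(s,v))$, $v\in X$.

There are $O(n\log n)$ lists. They contain every $w(u)d(u,v)$, as we see by taking the first piece whose separator meets a fixed shortest path from $u$ to $v$. In each round, take the median of the remaining part of every list, weight it by the length of that part, and run the feasibility test on the weighted median. This discards a quarter of the remaining entries. After $O(\log n)$ rounds we know the best feasible entry, which is the optimum. Together with Lemma~\ref{lem:test}, this proves Theorem~\ref{thm:upper}.

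\section{An \texorpdfstring{\boldmath$n^{t-1-o(1)}$}{n\^{}(t-1-o(1))} Lower Bound}\label{sec:lower}

\subsection{Wire systems}

We reduce both problems from a common intermediate problem. A \emph{wire system} consists of wires and gates. A gate has input wires, output wires, and a nonempty list of \emph{options}. An option sets an integer \emph{threshold} for every input, and \emph{offers} an integer on every output. Every wire is an output of exactly one gate, and its \emph{value} is the number offered on it. A \emph{solution} chooses one option per gate, so that the value of every input is at least its threshold.

We allow one exception. A \emph{copy gate} has one input and one output. For every number $v$ that can be offered on its input, it has an option with threshold $v$ that offers $v$, so its lowest option is always usable. Two copy gates, called \emph{twins}, may share their output, whose value is then the larger offer.

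The \emph{size} of a system is its number of options. It has \emph{width} $t$ if every gate has between $1$ and $t-1$ wires, and the graph that joins wires sharing a gate has treewidth at most $t$. As in~\cite{KLPcenter,KLPscatter,FM}, inequalities between choices can be encoded in edge lengths.

\begin{lemma}\label{lem:graphs}
Let $t\geq3$. Deciding whether a connected system of width $t$, with numbers in $[-R,R]$, has a solution reduces in near-linear time to either feasibility test. The graph has size linear in that of the system, treewidth at most $t$, unit vertex weights, and integer lengths bounded by $O(R)$.
\end{lemma}

\begin{proof}
Let $U=100R$. Both graphs have a vertex for every wire and for every option.

\runin{Dispersion.}
Give every gate without outputs a private output wire, on which all its options offer $0$. Join an option to each output by an edge of length $2U+\text{offer}$, and to each input by an edge of length $3U-\text{threshold}$. Attach to every wire a \emph{guard} by an edge of length $4U$. Let $\lambda=5U$. Partition the vertices into classes, where a class is either a wire with its guard, or the options of a gate. Twins share one class. Let $k$ be the number of classes.

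Distances within a class are less than $\lambda$, and a wire is closer than $\lambda$ to all the options that offer on it. A scattered set of size $k$ therefore consists of all the guards and one option from each remaining class. In any set of this form, the guards are far from everything else. A path with at least four edges is longer than $\lambda$, and so is a two-edge path through a common input. The remaining paths go from an option through its output to an option that reads this wire, and have length $5U+\text{offer}-\text{threshold}$. So the set is scattered exactly when all its thresholds are met. This is equivalent to the existence of a solution. For twins, we keep the option with the larger offer in one direction, and give the unused twin its lowest option in the other.

For the treewidth, take a bag that contains the wires of a gate. Attach a bag with these wires and the private output, if any, and attach to it one bag per option. These bags have at most $t+1$ vertices.

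\runin{\boldmath$k$-Center.}
Let $\lambda=3U$, and let $k$ be the number of gates. Every gate gets a \emph{hub}, joined to its options by edges of length $3U$. Join an option to each output by an edge of length $U-\text{offer}$. For every input $e$ of a gate create a \emph{port}, joined to each option of the gate by an edge of length $U+\text{threshold}$. For every threshold $v$ that the gate uses on $e$ create a \emph{client}, joined to $e$ by an edge of length $2U+v$ and to the port by an edge of length $2U-v+1$.

A hub is served only by itself or by its options. So a feasible set has exactly one such vertex per gate, and no other vertices. We may assume that it is an option, since any option serves the hub, options, ports and outputs of its gate, while the hub serves only itself and the options. A path from an option to a client has an even number of edges, and is longer than $\lambda$ if it has at least four. Hence the client for $v$ is served exactly when the value of $e$ is at least $v$ or the chosen threshold is less than $v$. This holds for all the clients exactly when all thresholds are met.

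For the treewidth, start with a bag consisting of the wires of a gate, and exchange the inputs for their ports one at a time. A client gets a bag with its two neighbors. Finally add the hub, and attach one bag per option. Again, all bags have at most $t+1$ vertices.
\end{proof}

We will use the following pair of gates. A \emph{source} has two outputs $e,\bar e$ and no inputs, and offers $(v,-v)$ for $v$ in some set. A \emph{sink} has two inputs $e',\bar e$ and no outputs, and has the thresholds $(v,-v)$ for $v$ in the same set. The sink has a usable option exactly when $e\leq e'$.

\subsection{Adding two wires}

In treewidth three, addition is based on the following formula. Its recursion on rounded halves resembles Batcher's odd-even merge~\cite{Batcher}.

\begin{lemma}\label{lem:formula}
For integers $\xi_1,\xi_2,\xi_3\in[0,2^\ell]$ and any fixed integer $\kappa$, the condition $\xi_1+\xi_2+\xi_3\geq\kappa$ is expressed by an $\{\wedge,\vee\}$-formula of size $O(3^\ell)$ and depth $O(\ell+1)$ over atoms of the form $\xi_i\geq v$.
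\end{lemma}

\begin{proof}
The case $\ell=0$ is immediate. Otherwise, let $D=\sum_i\xi_i-\kappa$, and fix $o\in\{0,1\}^3$ with $\sum_i o_i\equiv\kappa+1\pmod 2$. Let $h$ be the number of indices $i$ for which $\xi_i+o_i$ is odd, so that $D\equiv h+1\pmod2$. Define
\[
\eta_i=\lfloor(\xi_i+o_i)/2\rfloor,\qquad \zeta_i=\lfloor(\xi_i+1-o_i)/2\rfloor .
\]
These numbers lie in $[0,2^{\ell-1}]$, and an atom on $\eta_i$ or $\zeta_i$ is also an atom on $\xi_i$. Up to additive constants, $2\sum_i\eta_i$ equals $D-h$ and $2\sum_i\zeta_i$ equals $D+h$. So each of the three conditions in
\[
\bigl((D-h\geq-1)\wedge(D+h\geq1)\bigr)\vee(D+h\geq3)
\]
is an instance of the lemma for $\ell-1$. For $h=0,1,2,3$ this formula says $D\geq1$, $D\geq0$, $D\geq1$ and $D\geq0$, respectively. When $h$ is even $D$ is odd, so in all cases it says $D\geq0$.
\end{proof}

Call a function $\mathbb Z\to\mathbb Z$ \emph{admissible} if it is non-decreasing and its absolute value on $[-R,R]$ is $O(R)$. For admissible $\varphi$ and $\psi$, an \emph{adder} is a system that reads two outside wires $x,y$ and produces a wire $z$. Every solution must have $z\leq\varphi(x)+\psi(y)$, and whenever $|x|,|y|\leq R$ some solution must achieve equality.

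\begin{lemma}\label{lem:adder}
There is an adder of width $4$ and size $O(R\log R)$, and one of width $3$ and size $O(R^{\log_23}\log R)$. In both, all numbers are $O(R)$ in absolute value, and $x,y,z$ share a bag.
\end{lemma}

\begin{proof}
Pass $x$ through a gate that, for $|v|\leq R$, has an option with threshold $v$ offering $\varphi(v)$ on a new wire $x'$. Treat $y$ in the same way. This uses the bags $\{x,y,z,x'\}$ and $\{x',y,z,y'\}$. After increasing $R$ by a constant factor to a power of two, it remains to compute $x+y$ for wires with values in $[-R,R]$.

\runin{Width four.}
Let $x_0=x$ and $y_0=y$. For $i=0,\ldots,\log_2(2R)$ we use two gates. The first reads $x_i$ with threshold $v$ and offers $x_{i+1}=v-b$ and $b_i=b$, where $b\in\{0,2^i\}$ and $b-R\leq v\leq R$. The second reads $y_i,b_i$ with thresholds $v,b$ and offers $y_{i+1}=v+b$, where $b\in\{0,2^i\}$ and $|v|\leq5R$. The sum $x_i+y_i$ never increases and $x_i\geq-R$, so the last $y_i$ is at most $x+y+R$. Following the binary digits of $x+R$ gives equality. A final gate subtracts $R$. The bags are $\{z,x_i,y_i,x_{i+1},b_i\}$ and $\{z,x_{i+1},y_i,b_i,y_{i+1}\}$.

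\runin{Width three.}
Apply Lemma~\ref{lem:formula} to $(x+R,\,y+R,\,R-z)$ with $\kappa=3R$. This expresses $z\leq x+y$ over atoms $x\geq v$, $y\geq v$ and $z\leq v$. For a subformula $\Phi$, let $g_\Phi(x,y)$ be the largest $z\in[-R,R]$ that satisfies $\Phi$, or $-R$ if there is none. Then $\vee$ acts as a maximum, $\wedge$ acts as a minimum, and the entire formula gives $x+y$ whenever $|x+y|\leq R$. We ensure the latter by doubling $R$ beforehand.

We create a wire $e_\Phi$ whose largest attainable value is $g_\Phi(x,y)$. An atom needs a gate with at most one input and at most two options. For $\Phi_1\vee\Phi_2$ we use twins that read $e_{\Phi_1}$ and $e_{\Phi_2}$. For $\Phi_1\wedge\Phi_2$ we use a source on $e_\Phi,\bar e_\Phi$ and a sink on $e_{\Phi_i},\bar e_\Phi$ for $i=1,2$, with $v$ ranging over the possible values of $e_{\Phi_1}$ and $e_{\Phi_2}$. The number of possible values of $e_\Phi$ is at most twice the number of atoms of $\Phi$. So the size of the adder is proportional to at most the size of the formula times its depth. Every gate has at most two wires, and the wires other than $x$ and $y$ form a tree. Adding $x$ and $y$ to every bag of this tree gives width three.
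\end{proof}

\subsection{The reduction from satisfiability}

Let $F$ be a CNF formula with a rooted tree decomposition of width $p$, and let $|F|$ be their total size. Let $L=\lceil(p+1)/(t-1)\rceil$ and $N=2^L$. We choose $R=O(N)$ large enough to bound all values in the intended solutions, and let $A$ be the size of an adder of width $\min(t,4)$.

We build the system while maintaining at most $t$ \emph{live} wires. A step introduces one new wire, attaches a gate or an adder to it and to live wires, and retires at least one live wire. The new wire and the live wires form a bag of size at most $t+1$. We may also start several independent branches from the same live wires. Any system built in this way has width $t$.

Between operations, the live wires $x_1,\ldots,x_t$ will sum to zero in every solution. The first $t-1$ of them are \emph{registers} of $L$ bits each, and $x_t$ balances the sum. Initially, every $x_i$ is produced by a gate that offers only $0$.

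\runin{Checks.}
Given admissible $\varphi_1,\ldots,\varphi_t$ and a number $\kappa$, we can enforce $\sum_i\varphi_i(x_i)\geq\kappa$ in a branch of its own. The branch accumulates the sum with $t-1$ adders, and ends with a gate whose only option has threshold $\kappa$.

\runin{Instructions.}
An instruction has a register $x_j$, an admissible $f$, and for every $i\neq j$ a difference $g_i=g_i^+-g_i^-$ of admissible functions. It is implemented as follows.
\begin{enumerate}
\item Replace $x_j$ by a new wire $\bar y$, with a sink on $x_j,\bar y$.
\item For every $i\neq j$, use an adder to replace $x_i$ by $x_i-g_i^-(-\bar y)$. This expression is non-decreasing in $\bar y$.
\item Replace $\bar y$ by a new wire $y$, with a source on $y,\bar y$. The source and the sink use all $v\in[-R,R]$.
\item For every $i\neq j$, use an adder to replace $x_i$ by $x_i+g_i^+(y)$.
\item Replace $y$ by $f(y)$, which is the new $x_j$. Check that the new wires sum to at least $0$.
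\end{enumerate}
In every solution $\bar y=-y$ and $y\leq x_j$, and the new values are at most $f(y)$ and $x_i+g_i(y)$. Apart from the final check, these values are attainable for every $y\in[0,x_j]$. The old values sum to zero, so the new sum is at most
\begin{equation}\label{eq:sum}
f(y)+\sum_{i\neq j}g_i(y)-x_j .
\end{equation}

We use two kinds of instructions. In the first, we choose $f$ and the $g_i$ for $i<t$ freely, and define $g_t$ so that~\eqref{eq:sum} equals $y-x_j$. The check then forces $y=x_j$ and equality everywhere. So the instruction performs exactly the simultaneous assignments $x_j\leftarrow f(x_j)$ and $x_i\leftarrow x_i+g_i(x_j)$, and the new sum is zero.

The second kind is applied when $x_j$ is odd. Take $f(y)=y$, let $g_t(y)$ be $1$ for even $y$ and $0$ for odd $y$, and let the other $g_i$ be zero. (Parity is allowed, as $y\bmod2=y-2\lfloor y/2\rfloor$.) Now~\eqref{eq:sum} equals $2\lfloor y/2\rfloor+1-x_j$. The check forces $y\in\{x_j-1,x_j\}$ and equality everywhere, and both choices are possible. If we precede this by $x_j\leftarrow2\lfloor x_j/2\rfloor+1$, the effect is to replace the lowest bit of $x_j$ by a \emph{guess}.

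\runin{Guessing any bit.}
Since $t\geq3$ there are at least two registers, say $x_1$ and $x_2$. Consider the following four instructions of the first kind, where $[\cdot]$ denotes an indicator:
\begin{gather*}
x_1\leftarrow x_1+N\,[x_2\geq N/2],\qquad x_2\leftarrow x_2-\tfrac N2\,[x_1\geq N],\qquad x_2\leftarrow2x_2,\\
(x_1,x_2)\leftarrow\bigl(\lfloor x_1/2\rfloor,\ x_2+(x_1\bmod2)\bigr).
\end{gather*}
They move the bits of $x_1$ down and those of $x_2$ up. The lowest bit of $x_1$ enters $x_2$, and the highest bit of $x_2$ enters $x_1$. This is a cyclic rotation of the $2L$ bits. To guess any bit of $x_1$, we rotate it to the lowest position, guess it, and complete the $2L$ rotations. The same works for every register.

\begin{lemma}\label{lem:sat}
In $A\cdot|F|^{O(1)}$ time we can construct a system of width $t$ that has a solution if and only if $F$ is satisfiable.
\end{lemma}

\begin{proof}
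The registers hold at least $p+1$ bits. Going down the decomposition, give every variable a bit position that differs from those of the other variables in its topmost bag. Then the variables of any bag have distinct positions. We build the system along the decomposition, from the root down. At a bag, we first guess the bits of the variables that appear there for the first time. We then check every clause that is contained in the bag, and start one branch for every child.

To check a clause, let $\beta_i(v)=1$ if the contents $v\in[0,N)$ of register $i$ make one of its literals true. In all other cases, including $i=t$, let $\beta_i(v)=0$. The function $\varphi_i(v)=v+\beta_i(v)$ is admissible. As the wires sum to zero, the check $\sum_i\varphi_i(x_i)\geq1$ succeeds exactly when the clause is satisfied.

Every variable is guessed once, and keeps its value in all bags that contain it. Hence the solutions correspond to the satisfying assignments. The construction uses $|F|^{O(1)}$ adders and other gates, each of size $O(A)$.
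\end{proof}

We now apply Lemma~\ref{lem:graphs}, and note that $N^{t-1}=O(2^p)$. For $t\geq4$ the graph has $N\leq n\leq N|F|^{O(1)}$ vertices. For $t=3$ it has $N\leq n\leq N^{\log_23}|F|^{O(1)}$ vertices, and $\log_23\cdot\log_34=2$. In both cases, a feasibility test as fast as in Theorem~\ref{thm:lower} would decide $F$ in time
\[
N^{t-1-\eps}|F|^{O(1)}=2^{(1-\eps/(t-1))p}|F|^{O(1)},
\]
which contradicts tw-SETH.

\subsection{The hypothesis is necessary}

It remains to prove the last statement of Theorem~\ref{thm:lower}. Equivalences of this kind were shown for other problems in~\cite{IY,Lampis}. We encode a feasibility test as a CNF formula. Every vertex $v$ gets a label $\nu(v)$ that names a vertex, and $v$ is selected if $\nu(v)=v$. We impose two conditions.
\begin{itemize}
\item If $\nu(v)\neq v$, the next vertex on a fixed shortest path from $v$ to $\nu(v)$ also has the label $\nu(v)$.
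\item For every edge $uv$, in both directions, $d(u,\nu(u))\leq d(u,v)+d(v,\nu(v))$.
\end{itemize}
The first makes $\nu(v)$ a selected vertex, and the second makes it a nearest one. Every nonempty set has such a labeling, obtained by breaking ties in a fixed order. For $k$-center we add $d(v,\nu(v))\leq\rho_v$. For dispersion we add $d(\nu(u),u)+d(u,v)+d(v,\nu(v))\geq\lambda$ for every edge $uv$ with $\nu(u)\neq\nu(v)$. A scattered set satisfies this condition. Conversely, if two selected vertices are closer than $\lambda$, the condition fails where the label changes on a shortest path between them.

Take a binary tree decomposition of $G$ of width $t$, with every vertex assigned to a different bag that contains it. Give every bag a counter for the selected vertices assigned to its subtree, and compare the counter of the root with $k$. Labels and counters have $\lceil\log_2(n+1)\rceil$ bits, and every condition involves at most four of them. With one clause per forbidden assignment, the formula has polynomial size, with an exponent that does not depend on $t$. A bag of its decomposition needs $t+1$ labels and three counters, so the width is at most $(t+4)\lceil\log_2(n+1)\rceil$. If tw-SETH is false, the feasibility test therefore takes $O(n^{(1-\delta)t+C})$ time for absolute constants $\delta>0$ and $C$. Since $O(\log n)$ tests suffice, both problems can then be solved in $O(n^{t-2})$ time for large enough $t$. This completes the proof of Theorem~\ref{thm:lower}.

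\end{document}
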